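\documentclass[10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Pca}{\mathcal{P}}
\newcommand{\Qca}{\mathcal{Q}}
\newcommand{\Fca}{\mathcal{F}}
\newcommand{\Mca}{\mathcal{M}}
\newcommand{\Lca}{\mathcal{L}}
\newcommand{\Rca}{\mathcal{R}}
\newcommand{\Sat}{\widehat{\mathcal{P}}}
\newcommand{\Un}{\mathbf{1}}
\newcommand{\In}{\operatorname{i}}
\newcommand{\Out}{\operatorname{o}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\Free}{\operatorname{Free}}
\newcommand{\Sbf}{\mathbf{S}}
\newcommand{\Tbf}{\mathbf{T}}
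\newcommand{\Hh}{\mathsf{H}}
\newcommand{\Lie}{\mathfrak{g}}
\newcommand{\Arc}{\mathsf{Arc}}
\newcommand{\Heap}{\mathsf{Heap}}
\newcommand{\NCK}{\mathbf{NCK}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Hopf algebras from PROs beyond stiffness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bultel and Giraudo associate a bialgebra with every stiff PRO. We study
how far their construction extends. For a cancellative PRO, it works if
and only if factorizations are finite in number, trivial on the wire, and
lift uniquely through the horizontal composition. Our main result is that
any PRO with these three properties can be replaced, without changing its
bialgebra, by a PRO that is a free monoid for the horizontal composition.
The bialgebra is therefore always a free algebra. We also characterize
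stiff PROs intrinsically and prove the converse of the theorem of Bultel
and Giraudo on class sums. The extended construction yields the
noncommutative Connes--Kreimer Hopf algebra, which no stiff PRO does.
Finally, we give an obstruction to self-duality, which applies to the Hopf
algebras of heaps of pieces and of forests of bitrees.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Many Hopf algebras of combinatorics multiply two diagrams by putting them
side by side, and comultiply a diagram by cutting it into an upper part
and a lower part. A PRO is a structure in which both operations make
sense. It is then natural to ask for which PROs they are compatible, and
which Hopf algebras arise in this way.
\smallskip

Bultel and Giraudo \cite{BG16}, extending a construction of van der Laan
for operads \cite{Vdl03}, gave a sufficient condition. They start from a
free PRO whose generators all have at least one input and one output, and
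from a congruence satisfying three conditions, called \emph{stiff}. Their
main theorem says that the sums over the classes span a bialgebra. In
their conclusion, they state without proof that the construction works for
no larger class of PROs, and they ask when the resulting Hopf algebras are
self-dual.
\smallskip

More general sufficient conditions have been found since. They concern
monoidal decomposition spaces \cite{GKT18}, Feynman categories
\cite{GKT20} and, closest to our setting, monoidal M\"obius categories
with unique lifting of factorizations, studied by Kr\"ahmer and Rotheray
\cite{KR18}. These results assert that a bialgebra exists. To our
knowledge, the PROs with the lifting property have not been described, and
it was not known whether they give Hopf algebras beyond those of stiff
PROs.
\smallskip

We call a PRO \emph{square} if its elements have finitely many
factorizations, its wire has only one, and it has the lifting property.
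Among cancellative PROs, the square ones are exactly those for which the
construction works (Theorem~\ref{thm:square}). The main contribution of
this paper is a structure theorem for all square PROs, with no assumption
of cancellativity, grading, or presentation. Every square PRO has a
\emph{saturation}, with the same bialgebra, in which each element splits
uniquely into indecomposable ones (Theorem~\ref{thm:saturation}). In
particular the bialgebra is a free algebra. It follows that the Hopf
algebras of the PROs covered by \cite{KR18} are exactly those obtained
from stiff congruences when generators without inputs, or generators
without outputs, are allowed (Theorem~\ref{thm:classification}). A free
PRO having generators of both kinds never gives a bialgebra
(Theorem~\ref{thm:free}).
\smallskip

These results settle the maximality statement of \cite{BG16}, which has
two readings. As a statement on class sums it is true: they span a
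subalgebra only if the congruence is stiff (Theorem~\ref{thm:converse}).
As a statement on the formulas for the product and the coproduct it is
false, even up to isomorphism of graded Hopf algebras
(Theorem~\ref{thm:nck}). We also answer the question on self-duality in
part. For the free PROs of \cite{BG16}, self-duality forces all the
generators to have more inputs than outputs, or all of them to have fewer
(Theorem~\ref{thm:duality}).
\smallskip

Section~\ref{sec:background} fixes the terminology and recalls the
construction of \cite{BG16}. Section~\ref{sec:main} contains the criteria
and the structure theorem. Section~\ref{sec:examples} applies them to
planar forests and to heaps of pieces.
\medskip

{\it Notations.} The ground field is $\CC$, and
$\NN := \{0, 1, 2, \dots\}$. The statements of \cite{BG16} are numbered as
in its arXiv version.

\section{PROs and their bialgebras}
\label{sec:background}
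We gather here the definitions used in the sequel.

\subsection{PROs and free PROs}

\subsubsection{PROs}
A \emph{PRO} $\Pca$ is a strict monoidal category whose monoid of objects
is $(\NN, +)$. We identify it with its set of morphisms. An element $x$ of
$\Pca(p, q)$ has $\In(x) := p$ inputs and $\Out(x) := q$ outputs, and we
set $\delta(x) := p - q$. The horizontal composition is denoted by $*$.
The vertical composition $x \circ y$ is defined when $\In(x) = \Out(y)$,
and $x$ is drawn above $y$. The \emph{units} are the identities $\Un_n$,
and $\Un_1$ is the \emph{wire}. A \emph{padding} of $x$ is an element
$\Un_a * x * \Un_b$. The \emph{reverse} of $\Pca$ is the opposite
category, with the same horizontal composition. We write
\begin{equation}
  \Fac(x) := \{(y, z) \in \Pca^2 : y \circ z = x\}.
\end{equation}

We say that $\Pca$ is
\begin{itemize}
  \item \emph{positive} if every element other than $\Un_0$ has at least
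  one input and one output;
  \item \emph{one-sided} if, in $\Pca$ or in its reverse, every element
  other than $\Un_0$ has at least one output;
  \item \emph{cancellative} if, in $\Pca$ or in its reverse, the relations
  $x * y = x' * y'$ and $\Out(x) = \Out(x')$ always imply $x = x'$ and
  $y = y'$;
  \item \emph{horizontally free} if it is one-sided and $(\Pca, *)$ is a
  free monoid;
  \item \emph{without idempotents} if $e \circ e = e$ holds only for
  units.
\end{itemize}
Horizontally free PROs and their sub-PROs are cancellative. In a
horizontally free PRO, the free generators of $(\Pca, *)$ are the
\emph{indecomposable} elements. The wire is one of them, and the others
are called \emph{connected}. The \emph{factors} of $x$ are the
indecomposable elements of which it is the product, and $x$ is
\emph{reduced} if all its factors are connected. We shall use the
following form of Levi's criterion \cite{Lev44}.

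\begin{Lemma} \label{lem:levi}
Assume that $\Un_0$ is the only element of $\Pca$ without outputs. Assume
also that whenever $x * y = x' * y'$ and $\Out(x) \leq \Out(x')$, there is
an element $z$ with $x' = x * z$ and $y = z * y'$. Then $\Pca$ is
horizontally free.
\end{Lemma}
\begin{proof}
By induction on the number of outputs, each element is a product of
elements with no nontrivial horizontal splitting. If two such products are
equal, the hypothesis applies to their first factors, necessarily with
$z = \Un_0$. Uniqueness follows by induction.
\end{proof}

\subsubsection{Free PROs}
Let $G$ be a set of generators with arbitrary arities in $\NN^2$. A
\emph{layer} is a padding of a generator. The elements of the free PRO
$\Free(G)$, called \emph{prographs}, are the composable words of layers,
with one empty word for each unit, modulo the \emph{exchanges}
\begin{multline} \label{equ:exchange}
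  (\Un_a * g * \Un_{b + \Out(h) + c}) \circ
  (\Un_{a + \In(g) + b} * h * \Un_c) \\
  = (\Un_{a + \Out(g) + b} * h * \Un_c) \circ
  (\Un_a * g * \Un_{b + \In(h) + c}),
\end{multline}
where $g, h \in G$ and $a, b, c \in \NN$ (see \cite{Laf03,DV22}). As
usual, we view a prograph as a planar diagram with one vertex for each
layer.

\subsection{The construction}

\subsubsection{Admissible PROs}
For any PRO $\Pca$, let $\overline{\Pca}$ be the quotient of the monoid
$(\Pca, *)$ by the relation $\Un_1 = \Un_0$. Let $\Hh(\Pca)$ be the
algebra of this monoid, and let $\Sbf_x$ be the basis element given by the
class of $x$. Thus $\Sbf_x \Sbf_y = \Sbf_{x * y}$. When $\Pca$ is
horizontally free, the basis is indexed by the reduced elements, and
$\Hh(\Pca)$ is freely generated by the $\Sbf_x$ with $x$ connected.

We say that $\Pca$ is \emph{admissible} if all the sets $\Fac(x)$ are
finite and there is an algebra morphism $\Delta$ such that
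\begin{equation} \label{equ:coproduct}
  \Delta(\Sbf_x) = \sum_{(y, z) \in \Fac(x)} \Sbf_y \otimes \Sbf_z,
  \qquad x \in \Pca.
\end{equation}

\subsubsection{Stiff PROs}
Let $\Fca$ be a one-sided free PRO. It is horizontally free, by
Theorem~\ref{thm:free} below. A congruence $\equiv$ of $\Fca$ is
\emph{stiff} if
\begin{enumerate}[label=(C\arabic*)]
  \item \label{C1} the class $[x]$ of each reduced element $x$ is finite;
  \item \label{C2} such a class contains only reduced elements;
  \item \label{C3} two equivalent elements have the same number of
  factors, and their $k$-th factors are equivalent for all $k$.
\end{enumerate}
We then call the quotient $\Fca/_\equiv$ \emph{weakly stiff}. The
\emph{stiff PROs} of \cite{BG16} are the quotients for which $\Fca$ is
positive. In that case, \cite[Theorem~2.13]{BG16} states that the class
sums
\begin{equation} \label{equ:class_sums}
  \Tbf_{[x]} := \sum_{x' \in [x]} \Sbf_{x'}, \qquad x \mbox{ reduced},
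\end{equation}
span a sub-bialgebra of $\Hh(\Fca)$. By \cite[Propositions~2.9
and~2.12]{BG16}, this sub-bialgebra is $\Hh(\Fca/_\equiv)$ as defined
above.

\section{From square PROs to stiff congruences}
\label{sec:main}
We first determine when the construction works. We then prove the
structure theorem and compare its outcome with stiff PROs.

\subsection{When the construction works}

\subsubsection{Counting factorizations}
The second part of the next lemma is the classical argument for M\"obius
categories \cite{Ler75}.

\begin{Lemma} \label{lem:count}
Let $\Pca$ be an admissible PRO.
\begin{enumerate}[label=(\alph*)]
  \item We have $|\Fac(\Un_n)| = 1$ and
  $|\Fac(x * y)| = |\Fac(x)| \, |\Fac(y)|$, and $\Hh(\Pca)$ is a
  bialgebra.
  \item If $\Pca$ is without idempotents, each element is a vertical
  composite of nonunits in finitely many ways, and $\Hh(\Pca)$ is a Hopf
  algebra.
\end{enumerate}
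\end{Lemma}
\begin{proof}
Let $\zeta$ be the character sending every $\Sbf_x$ to $1$. The character
$(\zeta \otimes \zeta) \Delta$ sends $\Sbf_x$ to $|\Fac(x)|$, which gives
the two equalities. A nonunit has at least two factorizations. Hence the
indicator function of the units defines a character, which is a counit.
Coassociativity comes from the associativity of $\circ$.

Let $x$ be a composite of $k \geq |\Fac(x)|$ nonunits. Two of the $k + 1$
ways of cutting this composite give the same element of $\Fac(x)$. So
$y \circ e = y$ for some $y$ and some nonempty composite $e$ of nonunits.
Since $(y, e^n) \in \Fac(y)$ for all $n$, the element $e$ has finitely
many powers, and one of them is idempotent. This power is not a unit, by
(a). Thus $k < |\Fac(x)|$ when $\Pca$ is without idempotents. The
finiteness follows, and Takeuchi's formula \cite{Tak71} gives an antipode.
\end{proof}

\subsubsection{Square PROs}
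A PRO is \emph{square} if
\begin{enumerate}[label=(S\arabic*)]
  \item \label{S1} all the sets $\Fac(x)$ are finite;
  \item \label{S2} $\Fac(\Un_1) = \{(\Un_1, \Un_1)\}$;
  \item \label{S3} for all $x$ and $y$, the following map is a bijection:
  \begin{equation} \label{equ:lifting}
  \begin{split}
    \Fac(x) \times \Fac(y) & \to \Fac(x * y), \\
    ((x_1, x_2), (y_1, y_2)) & \mapsto (x_1 * y_1, \, x_2 * y_2).
  \end{split}
  \end{equation}
\end{enumerate}
Condition \ref{S3} is proved for positive free PROs in
\cite[Lemma~1.1]{BG16}, and it is the unique lifting of factorizations of
\cite{GKT18,KR18}. The PROs that are combinatorial categories in the sense
of \cite{KR18} are the square PROs without idempotents. The first
assertion below is essentially contained in these works.

\begin{Theorem} \label{thm:square}
Every square PRO is admissible. Conversely, every admissible cancellative
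PRO is square.
\end{Theorem}
\begin{proof}
Let $\Pca$ be square. From \ref{S1} and \ref{S3} with $x = y = \Un_0$, we
get $|\Fac(\Un_0)| = 1$. By \ref{S3}, the right-hand side of
\eqref{equ:coproduct} is then a monoid morphism defined on $(\Pca, *)$. By
\ref{S2}, it factors through $\overline{\Pca}$.

Conversely, let $\Pca$ be admissible and cancellative. By
Lemma~\ref{lem:count}, \ref{S2} holds and the two sets of
\eqref{equ:lifting} have the same finite cardinality. It is therefore
enough to prove injectivity. Up to reversal, cancellation holds in $\Pca$
itself. Since $\Out(x_1) = \Out(x)$, the element $x_1 * y_1$ determines
$x_1$ and $y_1$. Then $\Out(x_2) = \In(x_1)$ is known, and $x_2 * y_2$
determines $x_2$ and $y_2$.
\end{proof}

\subsubsection{Free PROs with arbitrary arities}
For free PROs, the criterion can be read on the generators.

\begin{Theorem} \label{thm:free}
The PRO $\Free(G)$ is admissible if and only if every generator has an
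output or every generator has an input. In this case, it is square and
horizontally free.
\end{Theorem}
\begin{proof}
Assume, up to reversal, that every generator has an output. A
\emph{separation} of a word of layers $w_1 \dots w_n$ is a sequence
$k_0, \dots, k_n$, with $k_0$ between $0$ and the number of outputs, such
that each layer $w_j = \Un_a * g * \Un_b$ is of one of two types:
\begin{itemize}
  \item \emph{left}: $a + \Out(g) \leq k_{j-1}$ and
  $k_j = k_{j-1} + \delta(g)$;
  \item \emph{right}: $a \geq k_{j-1}$ and $k_j = k_{j-1}$.
\end{itemize}
The types exclude each other because $\Out(g) \geq 1$, so a separation is
determined by $k_0$. The left layers form a prograph $L$, the right layers
form a prograph $R$, and the word represents $L * R$.

Consider either side of \eqref{equ:exchange}. A separation entering at $k$
passes through it exactly when
\begin{gather*}
  k \leq a, \qquad \mbox{or} \qquad
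  a + \Out(g) \leq k \leq a + \Out(g) + b, \\
  \mbox{or} \qquad k \geq a + \Out(g) + b + \Out(h).
\end{gather*}
In the first case the exchange takes place inside $R$, in the third it
takes place inside $L$, and in the second it affects neither. Therefore
every word representing $x * y$ has a separation with $k_0 = \Out(x)$,
$L = x$, and $R = y$.

This proves cancellativity, and hence the injectivity of
\eqref{equ:lifting}. If $z \circ t = x * y$, we apply the same fact to a
word for $z$ followed by a word for $t$, and obtain surjectivity.
Conditions \ref{S1} and \ref{S2} hold since exchanges preserve the
multiset of generators. Finally, let $x * y = x' * y'$ with
$\Out(x) \leq \Out(x')$. Represent this element by a word in which the
layers of $x'$ come first. The separation starting at $\Out(x)$ restricts
to these layers, so that $x' = u * z$ with $\Out(u) = \Out(x)$. By
cancellation, $u = x$ and $y = z * y'$, and Lemma~\ref{lem:levi} applies.

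For the converse we use Lemma~\ref{lem:count}, by which a horizontal
product of two generators must have four factorizations. If
$g \in G(0, 0)$, then $g * g = g \circ g$ has three. If $u \in G(0, q)$
and $c \in G(p, 0)$ with $p, q \geq 1$, then
\begin{equation}
  u * c = u \circ c = (\Un_q * c) \circ (u * \Un_p)
  = (c * \Un_q) \circ (\Un_p * u).
\end{equation}
Together with the two trivial ones, this gives five factorizations.
\end{proof}

\subsection{The saturation of a square PRO}
In this section $\Pca$ is any square PRO. It may have relations such as
$x * \Un_1 = \Un_1 * y$, suggesting that $x = \Un_1 * z$ and
$y = z * \Un_1$ for an element $z$ missing from $\Pca$. It may also have
relations $x * \Un_1 = y * \Un_1$ with $x \ne y$. To handle both, we let
$\Pca$ act on an infinite row of wires, as one does to define the braid
monoid on infinitely many strands.

\subsubsection{The stable monoid}
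For $(x, j) \in \Pca \times \ZZ$, call $(\Un_a * x * \Un_b, j - a)$ a
padding of $(x, j)$. Two paddings of the same pair have a common padding,
so that having a common padding is an equivalence relation. Let
$\langle x, j \rangle$ be the class of $(x, j)$, and $\Mca$ the set of
classes.

Any two classes can be written $\langle x, j \rangle$ and
$\langle y, j \rangle$ with $\In(x) = \Out(y)$. Two such choices agree
after padding $x$ and $y$ simultaneously. Hence
\begin{equation}
  \langle x, j \rangle \langle y, j \rangle := \langle x \circ y, j \rangle
\end{equation}
makes $\Mca$ a monoid, whose neutral element $1$ is the common class of
all the pairs $(\Un_n, j)$. The map $\delta$ induces a morphism from
$\Mca$ to $\ZZ$, and $s \langle x, j \rangle := \langle x, j + 1 \rangle$
is an automorphism of $\Mca$. The elements lying to the right and to the
left of the position $j$ form the sets
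\begin{equation}
  \Rca_j := \{\langle x, j \rangle : x \in \Pca\},
  \qquad
  \Lca_j := \{\langle x, j - \Out(x) \rangle : x \in \Pca\}.
\end{equation}
They satisfy $s(\Rca_j) = \Rca_{j+1} \subseteq \Rca_j$ and
$s(\Lca_j) = \Lca_{j+1} \supseteq \Lca_j$. Reversing $\Pca$ replaces
$\Mca$ by its opposite and $\delta$ by $-\delta$. It keeps the sets
$\Rca_j$, and an element $X$ lies in $\Lca_j$ before reversal if and only
if it lies in $\Lca_{j + \delta(X)}$ afterwards.

\begin{Lemma} \label{lem:stable}
The following properties hold in $\Mca$.
\begin{enumerate}[label=(\alph*)]
  \item The map
  $(y, z) \mapsto (\langle y, j \rangle, \langle z, j \rangle)$ is a
  bijection from $\Fac(x)$ to the set of factorizations of
  $\langle x, j \rangle$.
  \item We have $XY \in \Rca_j$ if and only if $X, Y \in \Rca_j$. We have
  $XY \in \Lca_j$ if and only if $X \in \Lca_j$ and
  $Y \in \Lca_{j + \delta(X)}$.
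  \item Let $X \in \Lca_j$ and $Y \in \Rca_j$. Then
  $YX = X \, s^{\delta(X)}(Y)$. Moreover, the pairs of factorizations
  $X = X_1 X_2$, $Y = Y_1 Y_2$ correspond bijectively to the
  factorizations of $YX$, through
  \begin{equation} \label{equ:stable_lifting}
    YX = \left(Y_1 X_1\right) \left(s^{\delta(X_1)}(Y_2) \, X_2\right).
  \end{equation}
\end{enumerate}
\end{Lemma}
\begin{proof}
By \ref{S2} and \ref{S3}, padding is a bijection from $\Fac(x)$ to
$\Fac(\Un_a * x * \Un_b)$. Every factorization of $\langle x, j \rangle$
is represented by a factorization of a padding of $x$. Two factorizations
of $x$ with the same image in $\Mca^2$ become equal after padding. This
proves (a).

The direct implications in (b) follow from (a). For the converse ones, pad
the representatives on the right, respectively on the left, until they are
composable.

For (c), write $X = \langle x, j - \Out(x) \rangle$ and
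$Y = \langle y, j \rangle$. The identities
\begin{equation}
  x * y = (\Un_{\Out(x)} * y) \circ (x * \Un_{\In(y)})
  = (x * \Un_{\Out(y)}) \circ (\Un_{\In(x)} * y)
\end{equation}
give
\begin{equation} \label{equ:stable_product}
  \langle x * y, j - \Out(x) \rangle = YX = X \, s^{\delta(X)}(Y).
\end{equation}
The bijection is that of \ref{S3}, transported by (a).
\end{proof}

In particular, each element of $\Mca$ has finitely many factorizations,
and $1$ has only one.

\subsubsection{Widths}
An element $X$ of $\Rca_\ell \cap \Lca_r$ ought to be an operator with
$r - \ell$ outputs and $r - \ell + \delta(X)$ inputs. The two memberships
may come from different representatives, so nothing in the definitions
makes these numbers nonnegative. This is the key step of the proof.

\begin{Lemma} \label{lem:width}
Let $X \in \Rca_\ell \cap \Lca_r$ with $X \ne 1$. Then $r - \ell$ and
$r - \ell + \delta(X)$ are nonnegative and not both zero.
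\end{Lemma}
\begin{proof}
We first observe that
\begin{equation} \label{equ:no_fixed}
  Z \in \Rca_j \cap \Lca_j \ \mbox{ and } \ s^{\delta(Z)}(Z) = Z
  \quad \mbox{imply} \quad Z = 1.
\end{equation}
Indeed, apply Lemma~\ref{lem:stable}(c) with $X = Y = Z$. The choices
$(X_1, Y_1) = (Z, 1)$, $(X_2, Y_2) = (1, Z)$ and $(X_1, Y_1) = (1, Z)$,
$(X_2, Y_2) = (Z, 1)$ both give the factorization $(Z, Z)$, so they are
equal.

Reversal exchanges the two numbers of the statement, so we can assume that
$d := \delta(X) \geq 0$. If $d = 0$ and $r \leq \ell$, then
$X \in \Rca_\ell \cap \Lca_\ell$ contradicts \eqref{equ:no_fixed}. It
remains to exclude the case where $d \geq 1$ and $r < \ell$.

In this case $s^{-1}(X) \in \Rca_{\ell - 1} \subseteq \Rca_r$, and
Lemma~\ref{lem:stable}(c) gives
\begin{equation}
  s^{-1}(X) \, X = X \, s^{d-1}(X).
\end{equation}
We apply Lemma~\ref{lem:stable}(b) to this identity twice. The right-hand
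side lies in $\Rca_\ell$. Hence so does $s^{-1}(X)$, that is,
$X \in \Rca_{\ell + 1}$. The left-hand side lies in $\Lca_{r-1}$, because
$s^{-1}(X) \in \Lca_{r-1}$ and $X \in \Lca_r \subseteq \Lca_{r-1+d}$.
Hence $X \in \Lca_{r-1}$. By iteration, $X$ lies in all the sets $\Rca_j$
and $\Lca_j$, and so do its shifts $X_a := s^a(X)$.

Now Lemma~\ref{lem:stable}(c) gives $X_b X_a = X_a X_{b+d}$ for all $a$
and $b$. In particular,
\begin{equation}
  X_a X_a = X_a X_{a+d} = X_{a+d} X_{a+d}.
\end{equation}
So $(X_{kd}, X_{kd})$ is a factorization of $X^2$ for every $k \geq 0$. As
there are finitely many, $s^{kd}(X) = X$ for some $k \geq 1$. By
\eqref{equ:no_fixed}, $X^k = 1$. Thus $X = 1$, a contradiction.
\end{proof}

\subsubsection{The saturation}
For $p, q \in \NN$, set
\begin{equation}
  \Sat(p, q) := \{X \in \Rca_0 \cap \Lca_q : \delta(X) = p - q\}.
\end{equation}
The \emph{saturation} $\Sat$ of $\Pca$ is the disjoint union of these
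sets, with the compositions
\begin{equation} \label{equ:saturation}
  X \circ Y := XY, \qquad
  X * Y := s^{\Out(X)}(Y) \, X = X \, s^{\In(X)}(Y).
\end{equation}
The last equality is Lemma~\ref{lem:stable}(c). It shows that saturation
commutes with reversal.

\begin{Lemma} \label{lem:sat_square}
The saturation $\Sat$ is a square PRO.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:stable}(b), both compositions land in $\Sat$ with the
expected arities. Their associativity and the unit axioms are immediate,
with $\Un_n := 1 \in \Sat(n, n)$. If $q := \Out(X_1)$, then
Lemma~\ref{lem:stable}(c) gives
\begin{equation}
  s^q(Y_1) \, X_1 \, s^{q + \delta(X_1)}(Y_2) \, X_2
  = s^q(Y_1 Y_2) \, X_1 X_2,
\end{equation}
which is the interchange law.

Let $X \in \Sat(p, q)$ and $X = X_1 X_2$ in $\Mca$. Then
$X_1 \in \Rca_0 \cap \Lca_q$, and $n := q + \delta(X_1)$ is nonnegative by
Lemma~\ref{lem:width}. So $X_1 \in \Sat(n, q)$ and $X_2 \in \Sat(p, n)$.
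The factorizations of $X$ are thus the same in $\Sat$ and in $\Mca$, and
\ref{S1}--\ref{S3} follow from Lemma~\ref{lem:stable}.
\end{proof}

\begin{Lemma} \label{lem:sat_one_sided}
The saturation $\Sat$ is one-sided.
\end{Lemma}
\begin{proof}
Suppose that $X \in \Sat(p, 0)$ and $Y \in \Sat(0, q)$ both differ from
$\Un_0$. Then they differ from $1$ in $\Mca$, and $p, q \geq 1$ by
Lemma~\ref{lem:width}. Since $Y \in \Lca_q$, $s^q(X) \in \Rca_q$, and
$\delta(Y) = -q$, we have $s^q(X) \, Y = YX$. Since $X \in \Lca_0$ and
$Y \in \Rca_0$, this factorization of $YX$ has the form
\eqref{equ:stable_lifting}:
\begin{equation}
  s^q(X) = Y_1 X_1, \qquad Y = s^{\delta(X_1)}(Y_2) \, X_2.
\end{equation}
By Lemma~\ref{lem:stable}(b), $X_1 \in \Rca_q \cap \Lca_0$, so $X_1 = 1$
by Lemma~\ref{lem:width}. Hence $Y = Y_2 X$ and $\delta(Y_2) = -q - p$. As
$Y \in \Lca_q$, we get $X \in \Rca_0 \cap \Lca_{-p}$, which contradicts
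Lemma~\ref{lem:width}.
\end{proof}

\begin{Lemma} \label{lem:sat_free}
The saturation $\Sat$ is horizontally free.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:sat_one_sided}, we can assume that $\Un_0$ is the only
element of $\Sat$ without outputs. With Lemma~\ref{lem:width}, this gives
$\Rca_\ell \cap \Lca_r = \{1\}$ whenever $r \leq \ell$.

Let $X * Y = X' * Y'$, where $X \in \Sat(p, q)$ and
$q' := \Out(X') \geq q$. By \eqref{equ:saturation}, $(X, s^p(Y))$ is a
factorization of $X' * Y'$. So there are factorizations $X' = X_1 X_2$ and
$Y' = Y_1 Y_2$ such that
\begin{equation}
  X = s^{q'}(Y_1) \, X_1, \qquad
  s^p(Y) = s^{q' + \delta(X_1)}(Y_2) \, X_2.
\end{equation}
The first equality gives $s^{q'}(Y_1) \in \Rca_{q'} \cap \Lca_q$. Hence
$Y_1 = 1$, $X_1 = X$, and $Y_2 = Y'$. The second gives $X_2 \in \Rca_p$,
while $X' = X X_2$ gives $X_2 \in \Lca_{q' + p - q}$. By
Lemma~\ref{lem:width}, $Z := s^{-p}(X_2)$ is an element of $\Sat$ with
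$q' - q$ outputs. It satisfies $X' = X * Z$ and $Y = Z * Y'$, and
Lemma~\ref{lem:levi} applies.
\end{proof}

\begin{Theorem} \label{thm:saturation}
Let $\Pca$ be a square PRO. Then $\Sat$ is a horizontally free square PRO,
and the map $\iota : x \mapsto \langle x, 0 \rangle$ induces an
isomorphism of bialgebras $\Hh(\Pca) \simeq \Hh(\Sat)$. In particular,
$\overline{\Pca}$ is a free monoid and $\Hh(\Pca)$ is a free algebra.
\end{Theorem}
\begin{proof}
The first assertion is given by Lemmas~\ref{lem:sat_square}
and~\ref{lem:sat_free}. By \eqref{equ:stable_product}, $\iota$ is a
morphism of PROs, and by Lemma~\ref{lem:stable}(a) it is bijective on
factorizations. It therefore induces a morphism of bialgebras.

Any $X \in \Sat(p, q)$ can be written $\langle x, -a \rangle$ with
$a \geq 0$ and $\Out(x) = a + q + b$ for some $b \geq 0$. Then
$\iota(x) = \Un_a * X * \Un_b$, so the morphism is surjective. Next,
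$\langle x, j \rangle \mapsto \Sbf_x$ is well defined on $\Mca$. By
\eqref{equ:stable_product}, it gives a monoid morphism on $(\Sat, *)$, and
this morphism sends the wire to $1$. The induced map from $\Hh(\Sat)$ to
$\Hh(\Pca)$ is a left inverse, which proves injectivity.
\end{proof}

\subsubsection{The role of cancellativity}
One might hope that all admissible PROs are square, so that
Theorems~\ref{thm:square} and~\ref{thm:saturation} would cover them all.
This is false.

\begin{Proposition} \label{prop:exotic}
There is an admissible PRO $\Pca$ for which $\Hh(\Pca)$ is the commutative
polynomial algebra on two primitive generators. This PRO is not square.
\end{Proposition}
\begin{proof}
Let $M$ be the monoid of the increasing injections $\NN \to \NN$ whose
image has a finite complement. The size of this complement is an additive
degree. A factorization $f = gh$ amounts to the choice of the image of $g$
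among the sets containing the image of $f$. So an element of degree $n$
has $\binom{n}{k}$ factorizations with $\deg(g) = k$. Let $\sigma \in M$
be the map $n \mapsto n + 1$.

Set $\Pca(0, 0) := \{\Un_0\}$, $\Pca(n, n) := M \times M$ for $n \geq 1$,
and $\Pca(p, q) := \emptyset$ for $p \ne q$. For $x$ and $y$ of positive
arities whose bidegrees add up to $(k, \ell)$, set
$x * y := (\sigma^k, \sigma^\ell)$, and let $\Un_0$ be neutral for $*$.
The axioms of a PRO follow from the additivity of the bidegree. Composing
with wires identifies all the elements of a given bidegree, so that
$\overline{\Pca} = \NN^2$. The count above shows that
\eqref{equ:coproduct} is the binomial coproduct. As $\Hh(\Pca)$ is not a
free algebra, $\Pca$ is not square, by Theorem~\ref{thm:saturation}.
\end{proof}

\subsection{Comparison with stiff PROs}

\subsubsection{An intrinsic characterization}

\begin{Lemma} \label{lem:connected}
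Let $\Qca$ be a horizontally free square PRO, and let
$f : \Free(G) \to \Qca$ be a morphism sending each generator to a
connected element. Then $f$ sends connected elements to connected
elements.
\end{Lemma}
\begin{proof}
Note that $\Free(G)$ is one-sided since $\Qca$ is. Write a connected
prograph as a word of layers $x = w_1 \circ \dots \circ w_n$. No $f(w_j)$
is a unit, so $f(x)$ is not a unit. Suppose that $f(x) = y * z$. Repeated
use of \ref{S3} gives $f(w_j) = y_j * z_j$, with
$y = y_1 \circ \dots \circ y_n$ and $z = z_1 \circ \dots \circ z_n$. The
factors of $f(w_j)$ are wires and the image of one generator, so this
splitting is the image of a splitting of $w_j$. By the interchange law,
$x = y' * z'$ with $f(y') = y$ and $f(z') = z$. Hence $y$ or $z$ is
$\Un_0$.
\end{proof}

\begin{Theorem} \label{thm:classification}
A PRO is weakly stiff if and only if it is square, horizontally free, and
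without idempotents. It is stiff if and only if it is moreover positive.
Consequently, the Hopf algebras of the square PROs without idempotents
are, up to isomorphism, exactly those of the weakly stiff PROs.
\end{Theorem}
\begin{proof}
Let $\Qca = \Fca/_\equiv$ be weakly stiff. By \ref{C3}, we have
$[x * y] = [x] * [y]$ as sets, and $\Qca$ is horizontally free on the
classes of the indecomposable elements. By \ref{C2} and \ref{C3}, the wire
is alone in its class. With \ref{C1}, all the classes are thus finite. A
factorization of a class comes from a factorization of one of its
elements. So \ref{S1}, \ref{S2}, and the surjectivity of
\eqref{equ:lifting} pass from $\Fca$ to $\Qca$. Injectivity follows from
cancellativity. If $[e]$ is idempotent, it contains all the powers of $e$,
so $e$ has no layer. Finally, $\Qca$ is positive when $\Fca$ is.

Conversely, let $\Qca$ be square, horizontally free, and without
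idempotents. Let $G$ be the set of its connected elements, and
$f : \Free(G) \to \Qca$ the canonical surjection. The PRO $\Free(G)$ is
one-sided, and positive when $\Qca$ is. By Lemma~\ref{lem:connected}, $f$
maps the factors of $x$ to those of $f(x)$, and only wires are mapped to
wires. Hence the congruence defined by $f$ satisfies \ref{C2} and
\ref{C3}. The map $f$ is injective on layers and sends them to nonunits.
Its fibers are then finite by Lemma~\ref{lem:count}(b), which gives
\ref{C1}.

For the last assertion, let $\Pca$ be square and without idempotents. An
idempotent of $\Mca$ is represented, after padding, by an idempotent of
$\Pca$. So $\Sat$ is without idempotents. By Theorem~\ref{thm:saturation},
it is weakly stiff and has the same Hopf algebra as $\Pca$.
\end{proof}

\subsubsection{Class sums}
Conditions \ref{C1} and \ref{C2} are those under which the class sums
\eqref{equ:class_sums} are defined in \cite{BG16}. We show that the
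remaining condition is necessary, including for nonreduced elements.

\begin{Theorem} \label{thm:converse}
Let $\Fca$ be a positive free PRO and $\equiv$ a congruence satisfying
\ref{C1} and \ref{C2}. The following are equivalent: the congruence is
stiff; the class sums span a sub-bialgebra of $\Hh(\Fca)$; the class sums
span a subalgebra of $\Hh(\Fca)$.
\end{Theorem}
\begin{proof}
In view of \cite[Theorem~2.13]{BG16}, we only have to derive \ref{C3} from
the last property. We can assume that $\Fca$ has a generator $g$. For
reduced $x$ and $y$, the support of $\Tbf_{[x]} \Tbf_{[y]}$ is a nonempty
union of classes contained in $[x * y]$. Hence
\begin{equation} \label{equ:classes}
  [x * y] = [x] * [y], \qquad x, y \mbox{ reduced}.
\end{equation}

Given any $y$ and $z$, choose horizontal powers $u$ and $v$ of $g$ and
integers $a, b \geq 0$ with $\In(u) = a + \Out(y)$ and
$\In(v) = \Out(z) + b$. Set
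\begin{equation}
  \tilde{y} := u \circ (\Un_a * y), \qquad
  \tilde{z} := v \circ (z * \Un_b).
\end{equation}
These elements are reduced, because a wire among their factors would give
one among the factors of $u$ or $v$, by \ref{S2} and \ref{S3}.

Let $x \equiv x'$ and $x = y * z$. The element
$(u * v) \circ (\Un_a * x' * \Un_b)$ is equivalent to
$\tilde{y} * \tilde{z}$. By \eqref{equ:classes}, it splits after its first
$\Out(u)$ outputs. By \ref{S3} and cancellativity, $\Un_a * x' * \Un_b$
splits after its first $\In(u)$ outputs. Therefore $x'$ splits after its
first $\Out(y)$ outputs. By symmetry, $x$ and $x'$ have the same number of
factors, and their $k$-th factors $x_k$ and $x'_k$ have the same number of
outputs.

Now write $x = y * x_k * z$ and $x' = y' * x'_k * z'$. If $x_k$ and $x'_k$
are both wires, they are equivalent. Otherwise we can assume that $x_k$ is
connected. Padding, and composing with $u * \Un_{\Out(x_k)} * v$, we
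obtain
\begin{equation}
  \tilde{y} * x_k * \tilde{z} \equiv \tilde{y}' * x'_k * \tilde{z}'.
\end{equation}
The three terms on the left are reduced. From \eqref{equ:classes} and
cancellativity, we conclude that $x_k \equiv x'_k$.
\end{proof}

\section{Examples and applications}
\label{sec:examples}
We show that square PROs give more Hopf algebras than stiff PROs, and then
turn to self-duality. Both points rest on the same Lie algebra.

\subsection{The Lie algebra of connected elements}
Let $\Qca$ be a horizontally free square PRO. A \emph{grading} of $\Qca$
is a map $\deg : \Qca \to \NN$ which is additive for both compositions,
vanishes only on units, and takes each value on finitely many reduced
elements. It makes $\Hh(\Qca)$ a graded connected Hopf algebra.

Let $\Lie(\Qca)$ be the Lie algebra of the primitive elements of the
graded dual. A basis consists of the elements $\Sbf^\star_x$ of the dual
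basis with $x$ connected. Dualizing \eqref{equ:coproduct} gives
\begin{equation} \label{equ:bracket}
  [\Sbf^\star_x, \Sbf^\star_y] =
  \sum \Sbf^\star_{x' \circ y'} - \sum \Sbf^\star_{y' \circ x'},
\end{equation}
where each sum runs over the paddings $x'$ of $x$ and $y'$ of $y$ whose
composite is connected. The other terms cancel since the bracket is
primitive.

We use two known results. The primitive elements of a graded connected
bialgebra that is free as an algebra form a free Lie algebra
\cite[Theorem~4.1]{Foi23}. Subalgebras of free Lie algebras are free, by
the Shirshov--Witt theorem (see \cite{Reu93}).

\begin{Lemma} \label{lem:lie}
Let $\Qca$ be a graded horizontally free square PRO.
\begin{enumerate}[label=(\alph*)]
  \item If $\Hh(\Qca)$ is cofree or self-dual, then $\Lie(\Qca)$ is a free
  Lie algebra.
  \item Let $\Fca$ be a free PRO on one generator, and let
  $f : \Fca \to \Qca$ send this generator to a connected element. Then
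  $\Sbf^\star_x \mapsto \Sbf^\star_{f(x)}$ is a morphism of Lie algebras
  from $\Lie(\Fca)$ to $\Lie(\Qca)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In both cases of (a), the graded dual is a free algebra. For (b),
Lemma~\ref{lem:connected} shows that $x$ is connected if and only if
$f(x)$ is, so $f$ matches the terms of \eqref{equ:bracket}.
\end{proof}

\subsection{Hopf algebras of planar forests}
For a set $D$, let $\NCK_D$ be the noncommutative Connes--Kreimer Hopf
algebra \cite{Foi02,Hol03}. Its basis consists of the planar rooted
forests with vertices decorated by $D$, and its product is concatenation.
Its coproduct is the sum, over the sets of vertices closed under taking
descendants, of the forest on the set tensored with the forest on its
complement. When $D$ is a singleton we write $\NCK$, graded by the number
of vertices. In \cite{KR18,Gir24}, such Hopf algebras appear as quotients
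of bialgebras of operadic forests. We obtain them directly from $\Hh$.

\subsubsection{PRO of nested arcs}
Consider the words made of bars $|$ and of well-matched pairs of brackets
decorated by $D$, with no bar inside a pair. We call the pairs
\emph{arcs}. The outputs of such a word are its letters, and its inputs
are its bars. Let $x * y$ be the concatenation, and let $x \circ y$ be
obtained by replacing the bars of $x$, in order, by the letters of $y$.
For instance,
\begin{equation}
  \big(\, | \, [\,] \, | \, | \,\big) \circ \big(\, [\,] \, | \,\big)
  = [\, [\,] \,] \, |.
\end{equation}
This defines a PRO $\Arc_D$. The words with at least one bar, together
with the empty word, form a positive sub-PRO $\Arc^+_D$. For a single
decoration, $\Arc^+_D$ is generated by $x := |\,[\,]$ and $y := [\,]\,|$,
which satisfy $x * \Un_1 = \Un_1 * y$.

\subsubsection{Hopf algebra}

\begin{Theorem} \label{thm:nck}
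The PROs $\Arc_D$ and $\Arc^+_D$ are square, and
\begin{equation}
  \Hh(\Arc^+_D) \simeq \Hh(\Arc_D) \simeq \NCK_D.
\end{equation}
On the other hand, there is no graded stiff PRO $\Qca$ such that
$\Hh(\Qca)$ and $\NCK$ are isomorphic graded Hopf algebras.
\end{Theorem}
\begin{proof}
A factorization $w = x \circ y$ amounts to the choice of the arcs of $w$
that come from $x$. These can be any set of arcs which contains every arc
nested in one of its members. Conditions \ref{S1}--\ref{S3} follow. The
words without bars encode the decorated planar forests, with nested arcs
as descendants, so $\Hh(\Arc_D) \simeq \NCK_D$. If $w$ has a bar, so do
$x$ and $y$. Hence $\Arc^+_D$ is square too. Since a word can be padded on
either side, the two PROs have the same stable monoid and the same sets
$\Rca_j$ and $\Lca_j$. They have the same saturation, and
Theorem~\ref{thm:saturation} gives the first isomorphism.

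Suppose now that $\Hh(\Qca) \simeq \NCK$ with $\Qca$ stiff. Then $\Qca$
has exactly one connected element $a$ of degree $1$, and exactly one
connected element $b$ of degree $2$. As $\NCK$ is self-dual \cite{Foi02},
$\Lie(\Qca)$ is free by Lemma~\ref{lem:lie}(a). For degree reasons,
$\Sbf^\star_a$ and $\Sbf^\star_b$ belong to a free generating set. They
generate a Lie subalgebra of dimension $2$ in degree $5$.

Let $a \in \Qca(p, q)$. For $1 \leq k \leq \min(p, q)$, plug the first $k$
outputs of a copy of $a$ into the last $k$ inputs of another. By
Lemma~\ref{lem:connected}, this gives a connected element of degree $2$,
with $2q - k$ outputs. The uniqueness of $b$ forces $\min(p, q) = 1$, say
$q = 1$, the other case being symmetric. It also forces the $p$ elements
$a \circ (\Un_j * a * \Un_{p-1-j})$ to be equal. These are the relations
of a totally associative $p$-ary operation, so all the trees made of $n$
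copies of $a$ have the same value in $\Qca$. By Lemma~\ref{lem:lie}(b),
$\Sbf^\star_a$ and $\Sbf^\star_b$ lie in a Lie subalgebra of dimension $1$
in each degree, a contradiction.
\end{proof}

Every connected bidendriform bialgebra is isomorphic to $\NCK_D$ for some
$D$ \cite{Foi07}. All of them, including the Malvenuto--Reutenauer Hopf
algebra, are therefore of the form $\Hh(\Pca)$ with $\Pca$ square and
positive.

\subsection{Heaps of pieces and self-duality}
Fix $m \geq 1$. As in \cite{BG16}, let $\Heap_{m-1}$ be the free PRO on
one generator of degree $1$ with $m$ inputs and $m$ outputs. Its elements
are heaps of pieces of width $m$.

\subsubsection{Connected heaps}
Set
\begin{equation}
  C(t, z) := \sum_{x \text{ connected}} t^{\deg(x)} z^{\Out(x)},
\end{equation}
and let $\rho$ be the radius of convergence of $C(t, 1)$. For $m = 2$, the
series $C(t, 1)$ was computed by Bousquet-M\'elou and Rechnitzer
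\cite{BMR02}. We only need the following estimate, but for every $m$.

\begin{Lemma} \label{lem:growth}
We have $0 < \rho \leq 1$, and there is a constant $c > 0$ such that
$C(t, 1) \geq c \, (\rho - t)^{-1/2}$ for all $t < \rho$ close to $\rho$.
\end{Lemma}
\begin{proof}
For $m = 1$, $C(t, 1) = t / (1 - t)$. Let $m \geq 2$. Horizontal freeness
and Viennot's inversion lemma \cite{Vie86} (see the proof of
\cite[Proposition~3.2]{BG16}) give two expressions for the series $K$ of
all heaps:
\begin{equation} \label{equ:heaps}
  K(t, z) = \frac{1}{1 - z - C(t, z)} = \sum_{n \geq 0} \frac{z^n}{F_n(t)},
  \qquad
  \sum_{n \geq 0} F_n(t) z^n := \frac{1}{1 - z + t z^m}.
\end{equation}
If $|t| \leq 2^{-m}$, the recurrence $F_n = F_{n-1} - t F_{n-m}$ yields
$|F_n| \geq |F_{n-1}| / 2$ by induction. So $K$, and hence $C$, converges
near the origin. A connected heap $x$ satisfies
\begin{equation} \label{equ:width_heap}
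  1 \leq \Out(x) \leq m \deg(x),
\end{equation}
and therefore $\rho > 0$.

Set $\tau := (m-1)^{m-1} / m^m$. Among the connected heaps with $n$
pieces, there are $\binom{mn - 1}{n - 1}$ pyramids \cite{DE10}. This
number is asymptotic to a constant times $\tau^{-n} n^{-1/2}$. So
$\rho \leq \tau < 1$, and the lemma holds if $\rho = \tau$. We assume from
now on that $\rho < \tau$, and we prove that $\rho$ is a pole of
$C(t, 1)$.

For $0 < t < \tau$, the polynomial $1 - z + t z^m$ has simple roots. By
Rouch\'e's theorem, exactly one of them has modulus less than
$m / (m - 1)$. Hence, on a small disc $U$ centered at $\rho$,
\begin{equation}
  F_n = c_1 \alpha_1^n (1 + \varepsilon_n), \qquad
  \varepsilon_n = \sum_{j = 2}^m \frac{c_j}{c_1}
  \left(\frac{\alpha_j}{\alpha_1}\right)^n,
\end{equation}
where the $c_j$ and $\alpha_j$ are holomorphic, bounded, and bounded away
from zero, and $|\alpha_j / \alpha_1| \leq \theta < 1$ for $j \geq 2$. For
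any fixed $k$ and all large $n$, uniformly on $U$,
\begin{equation}
  \frac{1}{F_n} = \frac{1}{c_1 \alpha_1^n}
  \sum_{i = 0}^{k - 1} (-\varepsilon_n)^i
  + O\left(|\alpha_1|^{-n} \theta^{kn}\right).
\end{equation}
Multiply by $z^n$ and sum over these $n$. The explicit terms give finitely
many geometric series, which are meromorphic in $(t, z)$. For $k$ large
enough, the error terms give a function holomorphic for $|z| < 2$. The
finitely many omitted terms are rational. Thus $K$ extends meromorphically
to $V := U \times \{|z| < 2\}$, and so does $1 - z - 1/K$.

By \eqref{equ:width_heap}, $C$ is holomorphic on the connected open set
\begin{equation}
  \Omega := \{(t, z) \in V : |t| \max(1, |z|)^m < \rho\}.
\end{equation}
For $|t| < \rho$ and $z$ small enough, the series $K$ converges absolutely
and \eqref{equ:heaps} holds. So $C = 1 - z - 1/K$ on $\Omega$. Near
$(\rho, 1)$, write $1 - z - 1/K = f/g$ with $f$ and $g$ holomorphic and
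not both divisible by $z - 1$. Since $f(t, 1) = g(t, 1) C(t, 1)$ for
$|t| < \rho$, the function $g(t, 1)$ is not identically zero. Hence
$C(t, 1)$ extends meromorphically to a neighborhood of $\rho$. By
Pringsheim's theorem $\rho$ is a singularity, so it is a pole.
\end{proof}

\begin{Proposition} \label{prop:heaps}
For any $m \geq 1$, the Lie algebra $\Lie(\Heap_{m-1})$ is not free.
\end{Proposition}
\begin{proof}
Write $C(t, 1) = \sum_n g_n t^n$, so that $g_n$ is the dimension in degree
$n$. Suppose that the Lie algebra is free, and let $W(t) = t + \cdots$
count its homogeneous free generators. By the Poincar\'e--Birkhoff--Witt
theorem,
\begin{equation}
  \prod_{n \geq 1} (1 - t^n)^{-g_n} = \frac{1}{1 - W(t)}.
\end{equation}
The product converges for $0 < t < \rho$. So $W(t) < 1$ on this interval,
and $W(\rho) \leq 1$. As the coefficients of $W$ are nonnegative,
$1 - W(t) \geq W(\rho) - W(t) \geq \rho - t$. Taking logarithms gives
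$C(t, 1) \leq -\log(\rho - t)$, which contradicts Lemma~\ref{lem:growth}.
\end{proof}

\subsubsection{An obstruction to self-duality}

\begin{Theorem} \label{thm:duality}
Let $\Free(G)$ be a graded positive free PRO. If $\Hh(\Free(G))$ is cofree
or self-dual, then either $\delta(g) > 0$ for all $g \in G$, or
$\delta(g) < 0$ for all $g \in G$.
\end{Theorem}
\begin{proof}
Otherwise there is a nonempty sequence $g_1, \dots, g_k$ of generators
with $\sum_j \delta(g_j) = 0$. Plug the first output of each $g_{j+1}$
into the last input of $g_j$. We obtain a connected prograph $x$ with $m$
inputs and $m$ outputs, for some $m \geq 1$. All its vertices are reached
by descending from its top vertex $g_1$. Let
$f : \Heap_{m-1} \to \Free(G)$ send the generator to $x$.

We claim that $f$ is injective. If $f(h) = f(h')$, this prograph is tiled
in two ways by copies of $x$. Consider the copy given by the first layer
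of $h$. All its outputs are outputs of the whole prograph, so no vertex
lies above its top vertex $v$. Then $v$ is also the top vertex of its copy
in the second tiling. A copy is determined by its top vertex, so the two
copies coincide. The corresponding piece of $h'$ has no piece above it,
and exchanges bring it to the first layer, at the same position as in $h$.
Removing this copy, we conclude by induction that $h = h'$.

By Lemma~\ref{lem:lie}, $\Lie(\Heap_{m-1})$ embeds in the free Lie algebra
$\Lie(\Free(G))$. It is then free, which contradicts
Proposition~\ref{prop:heaps}.
\end{proof}

In the notation of \cite{BG16}, the Hopf algebras $\Hh(\Heap_\gamma)$ of
heaps of pieces, $\Hh(\mathsf{FBT}_\gamma)$ of forests of bitrees, and
$\Hh(\mathsf{PRF}_\infty)$ of general forests are thus neither cofree nor
self-dual, for any $\gamma \geq 0$. Connected bidendriform bialgebras
being self-dual \cite{Foi07}, none of them carries the bidendriform
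structure contemplated in \cite{BG16}.

\section*{Concluding remarks and perspectives}
The range of the construction $\Hh$ is now known for cancellative PROs,
for free PROs with arbitrary arities, and for class sums in positive free
PROs. By Theorem~\ref{thm:classification}, the unique lifting of
factorizations adds just one ingredient to stiff congruences in the
absence of idempotents, namely generators with no inputs or with no
outputs. By Theorem~\ref{thm:nck}, this ingredient gives Hopf algebras
that stiff PROs do not.
\medskip

Two questions remain open. First, we have no description of the admissible
PROs that are not square, such as the one of
Proposition~\ref{prop:exotic}. Second, Theorem~\ref{thm:duality} gives
only a necessary condition for self-duality. In particular, we have not
decided whether the Hopf algebras $\Hh(\mathsf{PRF}_\gamma)$ of forests of
$(\gamma + 1)$-ary trees are self-dual for $\gamma \geq 1$.

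\end{document}
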